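\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ric}{Ric}

\begin{document}

\title[The 2-systole of K\"ahler surfaces via Riemann--Roch]{The sharp 2-systolic inequality on K\"ahler surfaces via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sha proved that a compact K\"ahler surface $(X,\omega)$ of positive scalar curvature satisfies $\min_XS(\omega)\cdot\sys_2(\omega)\le12\pi$, and that only the Fubini--Study metric on $\PP^2$ attains the bound. We give a short proof of both assertions from the Riemann--Roch and Hodge index theorems. A curve of small area is found by minimizing the degree over the curves in one half-space of $H^2(X;\RR)$, and in the equality case its linear system maps $X$ isomorphically onto $\PP^2$. Neither Mori theory nor the classification of surfaces is used. The same curves also give the refined constants $8\pi$ and $4\pi$.
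\end{abstract}

\maketitle

\section{Introduction}

The homological $2$-systole of a closed Riemannian manifold $(M,g)$ is
\[
\sys_2(g):=\inf\bigl\{\operatorname{Area}_g(Z)\ \big|\ Z\text{ an integral $2$-cycle},\ 0\ne[Z]\in H_2(M;\ZZ)\bigr\}.
\]
On $3$-manifolds, a positive lower bound for the scalar curvature gives a sharp upper bound for such areas. This is due to Bray--Brendle--Neves \cite{BBN10} for homotopically nontrivial spheres, and to Stern \cite{Ste22} in the homological form.

Sha \cite{Sha26} found the corresponding statement for K\"ahler surfaces. We follow his convention and write $S(\omega)=\frac12\scal$ for the Chern scalar curvature of a K\"ahler metric $\omega$. All surfaces are connected.

\begin{theorem}[{\cite[Theorem~1.1]{Sha26}}]\label{thm:main}
Every compact K\"ahler surface $(X,\omega)$ with $S(\omega)>0$ satisfies
\[
\min_XS(\omega)\cdot\sys_2(\omega)\le12\pi.
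\]
The two sides are equal exactly when $(X,\omega)$ is holomorphically isometric to $\PP^2$ with a multiple of the Fubini--Study metric.
\end{theorem}

The theorem has since been extended to all dimensions by Tsiamis \cite{Tsi26}, and sharpened in terms of the rational dimension by Sha--Wang \cite{SW26}. Related results concern K\"ahler metrics on products \cite{AR26} and the stable $2$-systole of Riemannian metrics on $\PP^n$ \cite{CHZ26}.

The difficulty in Theorem~\ref{thm:main} is to produce a curve of small area, and the earlier proofs obtain it from the theory of rational curves. Sha uses the classification of surfaces and Mori's cone theorem with its bound on the length of extremal rays \cite{Mor82}. For the equality case he adds the Cho--Miyaoka--Shepherd-Barron characterization of $\PP^n$ \cite{CMSB02} and the Bando--Mabuchi uniqueness theorem \cite{BM87}. Tsiamis uses the K\"ahler version of the cone and length theorems. The inequality can also be deduced from the optimal bend-and-break theorem \cite{JLR25}. On surfaces the cone theorem has a proof by Riemann--Roch \cite[Chapter~D]{Rei97}, but along that route one must still establish the rationality and cone theorems and then analyse the extremal rays.

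Our purpose is to prove Theorem~\ref{thm:main} without any of these results. We construct the curve directly, with no blow-downs and no separate treatment of rational and irrational surfaces. The construction also recovers Sha's refinement, which we state in terms of the irregularity $q=h^0(X,\Omega^1_X)$. For a surface ruled over a curve $B$, this is the genus of $B$.

\begin{theorem}[{cf.\ \cite[Theorem~1.2]{Sha26}}]\label{thm:refined}
Let $(X,\omega)$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $X\not\cong\PP^2$, then $\min_XS(\omega)\cdot\sys_2(\omega)\le8\pi$. The bound is attained exactly by $\PP^1\times\PP^1$ with a product of two round metrics of the same area.
\item If $q\ge1$, then $\min_XS(\omega)\cdot\sys_2(\omega)\le4\pi$. The bound is attained exactly when $q=1$ and the universal cover is the K\"ahler product of a flat $\CC$ and a round $\PP^1$ of area $\sys_2(\omega)$.
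\end{enumerate}
\end{theorem}

\subsection*{Idea of the proof}

Let $K$ be the canonical class and $\alpha=[\omega]$, and write the average of $S(\omega)$ as $4\pi\lambda$. By a \emph{curve} we mean a nonzero effective divisor. We look for a curve $C$ with
\begin{equation}\label{eq:goal}
\lambda\,\alpha\cdot C\ \le\ -K\cdot C\ \le\ 3.
\end{equation}
It will be one from which neither a smaller curve nor $-K$ can be split off.

\begin{definition}
A curve $C$ is \emph{indecomposable} if every member of $|C|$ is reduced and irreducible, and $h^0(K+C)=0$.
\end{definition}

The first inequality in \eqref{eq:goal} says that $\beta\cdot C\le0$, where $\beta=K+\lambda\alpha$ is the component of $K$ orthogonal to $\alpha$. The key observation is that $\beta\cdot K=\beta^2\le0$, by the Hodge index theorem. The condition $\beta\cdot C<0$ therefore passes from $C$ to $K+C$, as well as to one summand of any splitting of $C$. Both operations lower the degree, so a curve of least degree with $\beta\cdot C<0$ is indecomposable. A small variant handles $\beta=0$.

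The second inequality holds for every indecomposable curve. If $-K\cdot C\ge3$, Riemann--Roch shows that all members of $|C|$ are smooth and that $h^0(C)\ge-K\cdot C$. But a singular point imposes only three linear conditions.

Several ingredients are borrowed. The reduction to areas of curves and the average scalar curvature is Sha's. Adding $K$ until a linear system becomes empty is the classical termination of adjunction, used in Kodaira's proof of Castelnuovo's criterion. Curves of least degree and the count of three conditions occur in the classification of minimal rational surfaces. See \cite[Chapter~V]{Bea96} for these arguments, and \cite{DS01} for characterizations of $\PP^n$ by jets. It is also well known that a curve of positive square has genus at least $q$ (cf.\ \cite{MPP12}), and the curvature identity that identifies the metric is the one behind \cite{Yau77}. What we have not seen elsewhere is the descent inside the half-space $\{\beta\cdot x<0\}$, which lets these classical arguments replace the cone theorem.

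\subsection*{Organization of the paper}

Section~\ref{sec:prelim} lists the textbook facts that we need. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:refined} is a supplement in which we prove Theorem~\ref{thm:refined}.

\section{Preliminaries}\label{sec:prelim}

From now on $(X,\omega)$ is a compact K\"ahler surface with $S(\omega)>0$. We use the same letter for a divisor and its class in $H^2(X;\RR)$. The general theorems named in this section can be found in \cite{BHPV04}.

The Ricci form represents $-2\pi K$ and satisfies $2\ric(\omega)\wedge\omega=S(\omega)\,\omega^2$. Hence the average of $S(\omega)$ is $4\pi\lambda$, where
\[
\lambda=\frac{-K\cdot\alpha}{\alpha^2}>0 .
\]
A curve $C$ has area $\alpha\cdot C>0$, so it is nontrivial in homology. Therefore
\begin{equation}\label{eq:compare}
\min_XS(\omega)\cdot\sys_2(\omega)\le4\pi\lambda\,\sys_2(\omega)\le4\pi\lambda\,\alpha\cdot C,
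\end{equation}
and $S(\omega)$ is constant if the outer terms are equal.

Since $K\cdot\alpha<0$, we have $h^0(K)=0$, as in \cite{Yau74}. Thus $H^2(X;\RR)=H^{1,1}(X;\RR)$, and the K\"ahler cone is open in $H^2(X;\RR)$. Rational classes are dense in this cone, and by Kodaira's embedding theorem each of them has a positive multiple that is the class of a very ample curve. This has three consequences.
\begin{itemize}
\item[(P1)] $X$ is projective and has an ample divisor $H$ with $H\cdot K<0$. We fix $H$ and call the integer $H\cdot D$ the \emph{degree} of a divisor $D$.
\item[(P2)] A nonzero linear form on $H^2(X;\RR)$ that vanishes at $\alpha$ is negative on some curve, since it is negative on a nonempty open set of K\"ahler classes.
\item[(P3)] Curves generate $H^2(X;\ZZ)/\text{torsion}$, by projectivity and the Lefschetz theorem on $(1,1)$-classes.
\end{itemize}

The arithmetic genus of a curve is given by $2p_a(C)-2=C^2+K\cdot C$. If $C$ is reduced and irreducible, its normalization has genus at most $p_a(C)$, with equality only if $C$ is smooth. By Serre duality, $h^2(K+C)=h^0(-C)=0$ and $h^2(C)=h^0(K-C)=0$. So the Riemann--Roch formula $\chi(D)=1-q+\frac12D\cdot(D-K)$ gives
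\begin{equation}\label{eq:RR}
h^0(K+C)\ge p_a(C)-q,\qquad h^0(C)\ge p_a(C)-q-K\cdot C .
\end{equation}
The Euler number is $e(X)=2-4q+b_2$, so Noether's formula $K^2+e(X)=12(1-q)$ reads
\begin{equation}\label{eq:noether}
K^2=10-8q-b_2 .
\end{equation}

The Hodge index theorem says that if $x\in H^2(X;\RR)$ and $x^2>0$, then the intersection form is negative definite on $x^\perp$. Finally, a nonzero holomorphic $1$-form $\eta$ is closed, and the class $\theta_\eta:=[\sqrt{-1}\,\eta\wedge\bar\eta]$ satisfies
\begin{equation}\label{eq:theta}
\theta_\eta^2=0,\qquad\theta_\eta\cdot\alpha>0 .
\end{equation}
In particular, $q\ge1$ implies $b_2\ge2$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the second inequality in \eqref{eq:goal}.

\begin{lemma}\label{lem:three}
An indecomposable curve $C$ satisfies $-K\cdot C\le3$. If $-K\cdot C=3$, then $X\cong\PP^2$.
\end{lemma}

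\begin{proof}
Suppose that $d:=-K\cdot C\ge3$. Then $C^2=2p_a(C)-2+d>0$. By \eqref{eq:theta} and the Hodge index theorem, $\theta_\eta\cdot C\ne0$ for every nonzero holomorphic $1$-form $\eta$. Thus $\eta$ pulls back to a nonzero form on the normalization of any $C'\in|C|$, and the genus $g$ of this normalization is at least $q$. Since $h^0(K+C)=0$, the first inequality in \eqref{eq:RR} gives
\[
q\le g\le p_a(C)\le q .
\]
Hence every member of $|C|$ is smooth, and the second inequality in \eqref{eq:RR} gives $h^0(C)\ge d$.

Given $p\in X$, choose coordinates $z_1,z_2$ centred at $p$ and a local trivialization of $\OO(C)$. The linear map
\[
H^0(X,\OO(C))\longrightarrow\CC^3,\qquad s\longmapsto\bigl(s(p),\,\partial_1s(p),\,\partial_2s(p)\bigr),
\]
is injective, because no member of $|C|$ is singular at $p$. So $d=h^0(C)=3$, and there is a basis of sections that agree with $1,z_1,z_2$ to first order at $p$. The map to $\PP^2$ given by $|C|$ is therefore defined at every point $p$ and is a local biholomorphism there. As $X$ is compact, this map is a covering. As $\PP^2$ is simply connected, it is an isomorphism.
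\end{proof}

The next lemma produces indecomposable curves.

\begin{lemma}\label{lem:descent}
Let $M\subset H^2(X;\RR)$ be closed under addition and contain $0$ and $-K$. If some curve lies outside $M$, then some indecomposable curve lies outside $M$.
\end{lemma}

\begin{proof}
Let $C$ be a curve of least degree outside $M$. All effective divisors of smaller degree, including $0$, lie in $M$. If a member of $|C|$ were a sum of two curves, both would lie in $M$, and so would $C$. If $|K+C|$ had a member, it would lie in $M$ because $H\cdot K<0$, and so would $C=(K+C)+(-K)$. Hence $C$ is indecomposable.
\end{proof}

\begin{proposition}\label{prop:curve}
There is an indecomposable curve $C$ with $\lambda\,\alpha\cdot C\le-K\cdot C$. If $K+\lambda\alpha\ne0$, there is one for which the inequality is strict.
\end{proposition}

\begin{proof}
Put $\beta:=K+\lambda\alpha$. Then $\beta\cdot\alpha=0$, so the Hodge index theorem gives
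\[
\beta\cdot(-K)=-\beta^2\ge0 .
\]
If $\beta\ne0$, take $M=\{x\mid\beta\cdot x\ge0\}$. Some curve lies outside $M$ by (P2), and Lemma~\ref{lem:descent} gives an indecomposable curve with $\beta\cdot C<0$, as required.

If $\beta=0$, any indecomposable curve will do. Take $M=\ZZ K$. If every curve lay in $M$, then $K$ would generate $H^2(X;\ZZ)/\text{torsion}$ by (P3). We would have $b_2=1$, hence $q=0$, and $K^2=\pm1$ by Poincar\'e duality. But then \eqref{eq:noether} gives $K^2=9$, a contradiction. So Lemma~\ref{lem:descent} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the curve of Proposition~\ref{prop:curve}, \eqref{eq:compare} and Lemma~\ref{lem:three} give
\begin{equation}\label{eq:chain}
\min_XS(\omega)\cdot\sys_2(\omega)\le4\pi\lambda\,\alpha\cdot C\le4\pi\,(-K\cdot C)\le12\pi .
\end{equation}

Suppose that equality holds throughout. The three inequalities show in turn that $S(\omega)$ is constant, that $-K=\lambda\alpha$, and that $X\cong\PP^2$. The Ricci form is closed and has constant trace, so it is harmonic. It is cohomologous to the harmonic form $2\pi\lambda\,\omega$, so the two coincide and $\omega$ is Einstein.

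To identify the metric, let $W^\pm$ be the two halves of the Weyl tensor. On a K\"ahler surface, $W^+$ has eigenvalue $\scal/6$ on $\omega$ and $-\scal/12$ on the self-dual forms orthogonal to $\omega$, so $|W^+|^2=\scal^2/24$ \cite{Der83}. For an Einstein metric, the Chern--Weil formulas for the Euler number and the signature are \cite[Chapter~6]{Bes87}
\[
e(X)=\frac1{8\pi^2}\int_X\Bigl(|W^+|^2+|W^-|^2+\frac{\scal^2}{24}\Bigr),\qquad
\tau(X)=\frac1{12\pi^2}\int_X\bigl(|W^+|^2-|W^-|^2\bigr).
\]
Therefore
\[
\frac3{8\pi^2}\int_X|W^-|^2=e(\PP^2)-3\tau(\PP^2)=0 .
\]
Thus $W^+$, $W^-$ and the Ricci tensor agree at each point with those of the Fubini--Study metric of the same scalar curvature. In other words, $\omega$ has constant positive holomorphic sectional curvature. A complete simply connected K\"ahler manifold with this property is holomorphically isometric to projective space with a multiple of the Fubini--Study metric \cite[Chapter~IX, \S7]{KN69}.

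Conversely, let $\omega$ be the Fubini--Study metric for which lines have area $a$. Then $S(\omega)\equiv4\pi\lambda=12\pi/a$. By Wirtinger's inequality, a cycle $Z$ homologous to $k\ne0$ times a line has area at least $|\int_Z\omega|=|k|a$. So $\sys_2(\omega)=a$, and equality holds.
\end{proof}

\section{The refined systolic inequalities}\label{sec:refined}

Theorem~\ref{thm:refined} follows from the same two lemmas, with other choices of $M$.

\subsection{Surfaces other than the plane}

\begin{proof}[Proof of Theorem~\ref{thm:refined}(1)]
Since $X\not\cong\PP^2$, every indecomposable curve has $-K\cdot C\le2$. So \eqref{eq:chain} holds with $8\pi$ in place of $12\pi$.

Suppose that equality holds. As before, $-K=\lambda\alpha$ and $\ric(\omega)=2\pi\lambda\,\omega>0$. Hence $q=0$ by Bochner's theorem. Every curve $C$ satisfies $-K\cdot C\ge\lambda\sys_2(\omega)=2$. By \eqref{eq:RR}, an indecomposable curve therefore has
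\[
-K\cdot C=2,\qquad p_a(C)=0,\qquad C^2=0,\qquad h^0(C)\ge2 .
\]
The members of $|C|$ are then pairwise disjoint smooth rational curves, and a pencil in $|C|$ defines a submersion $f_C\colon X\to\PP^1$ with fibre $\PP^1$. It follows that $e(X)=4$, $b_2=2$ and $K^2=8$.

Fix an indecomposable curve $C_1$. It is not proportional to $K$, because $C_1^2=0$. Let $\ell$ be the linear form with $\ell(K)=0$ and $\ell(C_1)=1$. By (P2) and Lemma~\ref{lem:descent} with $M=\{\ell\ge0\}$, there is an indecomposable curve $C_2$ with $\ell(C_2)<0$. Both curves have positive area, so they form a basis of $H^2(X;\RR)$, and $k:=C_1\cdot C_2\ne0$. Pairing with this basis shows that $-K=\frac2k(C_1+C_2)$. Hence $8=K^2=8/k$ and $k=1$. The map $(f_{C_1},f_{C_2})\colon X\to\PP^1\times\PP^1$ is thus bijective, and so biholomorphic. Two K\"ahler--Einstein metrics with the same positive Einstein constant differ by an automorphism \cite{BM87}, so $\omega$ is the stated product.

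Conversely, the product of two round spheres of area $a$ has $S(\omega)\equiv8\pi/a$. A homologically nontrivial cycle has nonzero degree over one of the factors, and the projections do not increase area. Hence $\sys_2(\omega)=a$.
\end{proof}

\subsection{Irregular surfaces}

The equality case below uses the Bochner formula, as in \cite{Ste22} and \cite[Section~5]{Sha26}.

\begin{proof}[Proof of Theorem~\ref{thm:refined}(2)]
Here $q\ge1$ and $b_2\ge2$, so $K^2\le0$ by \eqref{eq:noether}. For $t>0$, the class $\beta_t:=K+t\alpha$ satisfies
\[
\beta_t\cdot(-K)>0,\qquad\beta_t^2=K^2-t(2\lambda-t)\,\alpha^2 .
\]
By Kleiman's theorem, a real divisor class that is nonnegative on all curves has nonnegative square \cite[Section~1.4]{Laz04}. So whenever $\beta_t^2<0$, Lemma~\ref{lem:descent} applies to $M=\{x\mid\beta_t\cdot x\ge0\}$. Together with Lemma~\ref{lem:three}, it gives a curve $C$ with
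\[
t\,\sys_2(\omega)\le t\,\alpha\cdot C<-K\cdot C\le2 .
\]
Letting $t\nearrow2\lambda$ yields $\lambda\sys_2(\omega)\le1$, and the bound follows from \eqref{eq:compare}. If $K^2<0$, we may take $t=2\lambda$, and the bound is strict.

Equality therefore forces $S(\omega)\equiv4\pi\lambda$, $\sys_2(\omega)=1/\lambda$ and $K^2=0$. Then $q=1$ by \eqref{eq:noether}. Let $\eta$ be a nonzero holomorphic $1$-form. The classes $\beta_{2\lambda}$ and $\theta_\eta$ have square zero and pair positively with $\alpha$, so $\beta_{2\lambda}\cdot\theta_\eta\ge0$ by the Hodge index theorem. A computation in a unitary frame shows that
\[
-\ric(\eta,\bar\eta)\,\frac{\omega^2}2=\bigl(\ric(\omega)-S(\omega)\,\omega\bigr)\wedge\sqrt{-1}\,\eta\wedge\bar\eta .
\]
Integrating the Bochner formula $\Delta|\eta|^2=|\nabla\eta|^2+\ric(\eta,\bar\eta)$, we obtain
\[
\int_X|\nabla\eta|^2\,\frac{\omega^2}2=-2\pi\,\beta_{2\lambda}\cdot\theta_\eta\le0 .
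\]
Thus $\eta$ is parallel. By de Rham's theorem, the universal cover is the K\"ahler product of a flat $\CC$ and a complete simply connected Riemann surface of curvature $4\pi\lambda$. The latter is a round $\PP^1$ of area $1/\lambda=\sys_2(\omega)$. A smooth fibre of a ruling of $X$ lifts to a copy of this factor, so it realizes the systole.

Conversely, if the universal cover has the stated form, then $S(\omega)\equiv4\pi/\sys_2(\omega)$ by the Gauss--Bonnet formula on $\PP^1$.
\end{proof}

\end{document}
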